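\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathbb H}
\def\F{\mathscr F}
\def\K{\mathscr K}
\def\til{\widetilde}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Boundary limits for taut foliations]{Boundary limits for taut foliations
outside a set of zero capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be any taut foliation of a closed hyperbolic $3$--manifold, and let
$\lambda$ be a leaf of $\til\F$. Calegari proved that almost every geodesic ray in
$\lambda$ converges to a point of $\partial\H^3$. We show that the exceptional set
has zero Hausdorff measure for the gauge $(\log 1/r)^{-\theta}$, for every
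$\theta>0$. In particular it has Hausdorff dimension zero and logarithmic capacity
zero. Outside such a set the limit exists along approach regions with any finite
order of tangency.
\end{abstract}

\maketitle

Let $\F$ be a taut foliation of a closed hyperbolic $3$--manifold $M=\H^3/\Gamma$,
and let $\til\F$ be its lift to $\H^3$. As usual, leaves are smooth and their
tangent planes vary continuously. Candel's uniformization theorem \cite{Can} gives
the leaves continuously varying hyperbolic metrics, which by compactness are
uniformly bilipschitz to the induced metrics. We use them throughout. Thus a leaf
$\lambda$ of $\til\F$ is a copy of the Poincar\'e disk $\{|x|<1\}$, with ideal
boundary $S^1_\infty(\lambda)$. We write $S^2_\infty$ for the ideal boundary of
$\H^3$.

The following is the continuous extension problem \cite[Question 10.2]{Cal03}.

\begin{qn}\label{question}
Is the inclusion $i:\lambda\to\H^3$ always the restriction of a continuous map
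$\lambda\cup S^1_\infty(\lambda)\to\H^3\cup S^2_\infty$?
\end{qn}

Cannon and Thurston \cite{CT} gave a positive answer for fibrations. Fenley did so
for foliations almost transverse to a quasigeodesic pseudo--Anosov flow, which
include those of finite depth \cite{F09}; for $\R$--covered foliations and those
with one--sided branching \cite{F12}; and for the weak foliations of Anosov flows
\cite{F22}. See \cite{FLT} and \cite{Bu} for recent refinements involving universal
circles. The question remains open for general foliations with two--sided
branching. To our knowledge the best result valid for every taut foliation is that
of Calegari \cite{Cal01}: Lebesgue almost every geodesic ray in $\lambda$ converges
in $\H^3\cup S^2_\infty$, and the limits define a measurable map $i_\partial$.

We shrink the exceptional set and strengthen the convergence. Say that $i$ has a
{\em tangential limit} $i_\partial(\xi)\in S^2_\infty$ at
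$\xi\in S^1_\infty(\lambda)$ if, for every $A>1$,
$$i(x)\to i_\partial(\xi)\quad\text{as }x\to\xi\text{ within the region }
1-|x|\ge|x-\xi|^A.$$
This includes convergence along every geodesic ray to $\xi$, and within every
horodisk at $\xi$. Put $h_\theta(r)=(\log 1/r)^{-\theta}$ for $0<r<1$.

\begin{thm}\label{main}
Let $\F$ be a taut foliation of a closed hyperbolic $3$--manifold, let $\lambda$ be
any leaf of $\til\F$, and let $E\subset S^1_\infty(\lambda)$ be the set of points at
which $i$ has no tangential limit. For all $\theta,\delta>0$ there are open arcs
$I_1,I_2,\dots$ covering $E$, with
$$\sum_j h_\theta(|I_j|)<\delta,$$
such that the restriction of $i_\partial$ to the complement of $\bigcup_jI_j$ is
continuous.

In particular $E$ has zero $h_\theta$--Hausdorff measure for every $\theta>0$, so it
has Hausdorff dimension zero and logarithmic capacity zero.
\end{thm}

The conclusion about capacity is the case $\theta=1$, and is an analogue of
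Beurling's theorem on radial limits \cite{Be}. We do not prove that $E$ is empty,
and so we do not settle Question~\ref{question}; see Remark~\ref{short}.

Theorem~\ref{main} comes from a counting estimate which is uniform over all leaves.
A {\em half--plane} is a closed subset of a leaf of $\til\F$ bounded by a complete
geodesic, and a {\em segment} is a geodesic segment in a leaf. We reserve $[p,q]$
for the geodesic in $\H^3$ from $p$ to $q$.

\begin{defn}
A half--plane {\em $T$--straddles} a set $X\subset\H^3$ if it contains a segment of
length at most $T$ whose endpoints $p,q$ satisfy $[p,q]\cap X\ne\emptyset$. For
$T\ge1$, let $S(T)$ be the largest number of pairwise disjoint half--planes in a
single leaf which all $T$--straddle the same unit ball.
\end{defn}

This is modelled on Mitra's criterion for continuous extension \cite{Mi}. Volume
growth gives $S(T)=O(T^2)$. The real bound is much smaller.

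\begin{thm}\label{count}
$S(T)=O(T^\theta)$ for every $\theta>0$.
\end{thm}

If Theorem~\ref{count} failed, some leaves would contain very many long segments
running close to the sphere at infinity. Counting the segments which separate two
points gives, in the limit, a nonconstant continuous function on a disk in
$S^2_\infty$. A linking argument, in the spirit of Bonahon's intersection number
lemma \cite{Bo}, shows that the segments almost never cross their
$\Gamma$--translates. So the function is constant along all these translates, and
we show that a cocompact Kleinian group admits no such function. This last step is
related in theme to the ``no wandering continua'' conjecture of Calegari and
Loukidou \cite{CL}, which we neither use nor prove. The area bound \eqref{area} and
the idea of Lemma~\ref{escape} are from \cite{Cal01}.

\medskip

We begin with some conventions and elementary estimates. After passing to a double
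cover we assume $\Gamma\subset\mathrm{PSL}_2(\C)$. The letters $C$ and $c$ denote
positive constants which may change from line to line. Fix $o\in\H^3$, give
$S^2_\infty$ the visual metric from $o$, and let $\pi:\H^3-o\to S^2_\infty$ be radial
projection. The {\em depth} of a point is its distance from $o$. We write $B(y,r)$
for a closed disk in $S^2_\infty$, and $mB$ for the disk concentric with $B$ of $m$
times the radius. We use three standard facts.
\begin{enumerate}
\item[(a)] A path of length $l$ which stays at depth at least $R\ge1$ has projection
of length at most $Cle^{-R}$.
\item[(b)] If $\pi p$ and $\pi q$ are at distance at least $\alpha$, then $[p,q]$
passes within $\log(1/\alpha)+C$ of $o$.
\item[(c)] Let $r<1$. If $p,q$ have depth at least $\log(1/r)$, and
$\pi p,\pi q\in B(y,2r)$ are at distance at least $r$, then $[p,q]$ passes within $C$
of the point of depth $\log(1/r)$ on the ray from $o$ to $y$.
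\end{enumerate}

By Novikov's theorem \cite{No}, a leaf of $\til\F$ meets a lifted product chart in
at most one plaque. Since $M$ is compact, every leaf $\lambda$ and every ball $X$ of
radius $R$ in $\H^3$ satisfy
\begin{equation}\label{area}
\operatorname{area}(\lambda\cap X)\le Ce^{2R}.
\end{equation}
In particular leaves are properly embedded.

\begin{lem}\label{few}
Among pairwise disjoint half--planes in one leaf, at most $Ce^{2R}$ meet a given
ball of radius $R$, at most $C(R+1)$ meet a given geodesic $[p,q]$ of length $R$,
and at most two meet a given segment. Moreover $S(T)\le CT^2$.
\end{lem}

\begin{proof}
A half--plane containing $x$ contains at least half of the unit disk about $x$ in
its leaf. So the first claim follows from \eqref{area}, and the second follows by
covering $[p,q]$ with unit balls. A complete geodesic in a leaf meets a half--plane
in a ray, a line or the empty set, which gives the third. Finally, apply (a) with a
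point of $[p,q]$ in place of $o$. It shows that a segment of length at most $T$ from
$p$ to $q$ passes within $\log T+C$ of that point. The first claim now bounds $S(T)$.
\end{proof}

\begin{lem}\label{escape}
If a point $x$ of a half--plane $U$ has sufficiently large depth $R$, then $U$
contains a geodesic ray from $x$ whose projection has length at most $e^{-cR}$.
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant for the inclusions of the leaves. For an integer
$t\ge1$, let $\Theta_t$ be the set of directions at $x$ whose ray has depth less
than $t/4$ at some time in $[t,t+1]$. Such a ray has depth at most $t/4+L$
throughout this interval. Polar coordinates and \eqref{area} give
$|\Theta_t|\sinh t\le Ce^{t/2}$.

Put $t_0=\lfloor R/2L\rfloor$. For large $R$, the sets $\Theta_t$ with $t\ge t_0$
contain less than half of all directions. At least half of the rays from $x$ stay in
$U$, so one of these avoids all such $\Theta_t$. It has depth at least $R/2$ up to
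time $t_0$. By (a), its projection has length at most $C(Re^{-R/2}+e^{-t_0/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{count}]
Take $o$ to be the center of the disk $\lambda$, and let $\gamma_\xi$ be the unit
speed ray in $\lambda$ from $o$ to $\xi$. Let $U(\xi,T)$ be the half--plane bounded by
the perpendicular to $\gamma_\xi$ at $\gamma_\xi(T)$ which does not contain $o$. For
$T=2^k$, $k\ge1$, put
$$W_k(\xi)=\{x\in U(\xi,T): d_\lambda(o,x)\le T^2\}.$$
The sets $W_k(\xi)$ and $W_{k+1}(\xi)$ both contain $\gamma_\xi(2T)$. If
$x\in U(\xi,T)-U(\xi,2T)$ then $|x-\xi|\ge ce^{-2T}$. If also
$1-|x|\ge|x-\xi|^A$, then $d_\lambda(o,x)\le 2AT+C(A)$, which is at most $T^2$ for
large $k$. So for all $A$ and $m$, the sets $W_k(\xi)$ with $k\ge m$ cover the part
of the approach region sufficiently near $\xi$.

Let $\epsilon=\theta/4$. Call $\xi$ {\em $k$--bad} if $\pi W_k(\xi)$ has diameter
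greater than $T^{-\epsilon}$. In that case, by (b), the half--plane $U(\xi,T)$
$2T^2$--straddles the ball of radius $\epsilon\log T+C$ about $o$. This ball is
covered by $CT^{2\epsilon}$ unit balls. So by Theorem~\ref{count}, a pairwise
disjoint family of such half--planes has at most
$$CT^{2\epsilon}S(2T^2)\le CT^{3\epsilon}$$
members. If $U(\xi,T)$ meets $U(\xi',T)$ then $|\xi-\xi'|\le Ce^{-T}$. Taking a
maximal disjoint family, we cover the $k$--bad points by $CT^{3\epsilon}$ open arcs of
length $Ce^{-T}$.

Let the $I_j$ be all these arcs, for all $k\ge m$. When $m$ is large,
$$\sum_jh_\theta(|I_j|)\le C\sum_{k\ge m}2^{k(3\epsilon-\theta)}<\delta.$$
If $\xi$ lies in none of them and $l\ge m$, the projection of
$\bigcup_{k\ge l}W_k(\xi)$ has diameter at most $C2^{-l\epsilon}$. Since $i$ is proper,
it has a tangential limit at $\xi$. On the set of such $\xi$, the map $i_\partial$ is
the uniform limit of the continuous maps $\xi\mapsto\pi\gamma_\xi(2^l)$.
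\end{proof}

The next two lemmas concern only the action of a cocompact torsion--free Kleinian
group $\Gamma$ on $S^2_\infty=\C\cup\{\infty\}$. A family of continua is {\em closed}
if it is closed under Hausdorff limits.

\begin{defn}
A continuous real function $u$ on an open set $W\subsetneq S^2_\infty$ is {\em ruled}
by a family $\K$ of continua if the following hold.
\begin{enumerate}
\item[(R1)] $u$ is constant on each member of $\K$ contained in $W$.
\item[(R2)] If $u$ is not locally constant at $y$, and $V$ is an open neighborhood of
$y$ with $\overline V\subset W$, then some member of $\K$ contained in $\overline V$
joins $y$ to $\partial V$.
\end{enumerate}
\end{defn}

\begin{lem}\label{global}
A continuous function $u:\C\to\R$ ruled by a $\Gamma$--invariant family of continua
is constant.
\end{lem}

\begin{proof}
Let $g\in\Gamma$ with $g\infty\ne\infty$. Put $u'=u\circ g^{-1}$, $a=u(g\infty)$,
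$b=u'(\infty)$ and $X=S^2_\infty-\{\infty,g\infty\}$. We claim that
\begin{equation}\label{cross}
X\subset u^{-1}(a)\cup g\bigl(u^{-1}(b)\bigr).
\end{equation}
Let $O$ be the open subset of $X$ where $u\ne a$ and $u'\ne b$. Suppose one of $u,u'$
is not locally constant at $y\in O$. Apply (R2) to the complement of two small disks
about $\infty$ and $g\infty$. We get a continuum joining $y$ to one of these disks, on
which both $u$ and $u'$ are constant by (R1). Shrinking the disks gives $u(y)=a$ or
$u'(y)=b$, a contradiction. So $u$ and $u'$ are locally constant on $O$. A component
of $O$ is then closed in $X$, and hence equals $X$. But then $u$ is constant on $X$
with a value other than $a$, contrary to continuity at $g\infty$. So $O$ is empty,
which proves \eqref{cross}.

Now suppose $u$ is not constant. Use the upper half--space model, and let $\omega_x$
be the visual probability measure at $x\in\H^3$. The stabilizer of $\infty$ in
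$\Gamma$ is trivial or cyclic, so it preserves a vertical geodesic $\sigma$. Choose a
straight interval $I=[y_-,y_+]\subset\C$ missing the foot of $\sigma$, with
$u(y_-)<u(y_+)$. Choose $t$ strictly between these values such that $u^{-1}(t)$ has
measure zero. For small $\epsilon>0$ set
$$f_-(x)=\omega_x\{u<t-\epsilon\},\quad f_0(x)=\omega_x\{|u-t|\le\epsilon\},\quad
f_+(x)=\omega_x\{u>t+\epsilon\}.$$
These are continuous and sum to $1$, and $f_0\to0$ locally uniformly as
$\epsilon\to0$.

There is a height $h$ such that $f_\pm>1/2$ on $\{y_\pm\}\times(0,h]$ for all small
$\epsilon$. For small $\epsilon$ we also have $f_0<1/3$ on $I\times\{h\}$. Given
$\epsilon$, uniform continuity of $u$ near $I$ provides $0<h'<h$ such that
$\min(f_-,f_+)<1/3$ on $I\times\{h'\}$. The closed set $\{f_-=f_+\}$ separates the two
vertical sides of the rectangle $I\times[h',h]$, so it contains a continuum joining
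top to bottom. On this continuum $f_0<1/3$ at the top and $f_0>1/3$ at the bottom.
Hence there is a point where $f_-=f_0=f_+=1/3$. Its height tends to $0$ with
$\epsilon$.

We obtain a sequence $x_m$, whose distance from $\sigma$ tends to infinity, such that
every level set of $u$ has $\omega_{x_m}$--measure at most $1/3$. By cocompactness we
may pass to a subsequence and find $g_m\in\Gamma$ with $d(g_mx_m,x_1)<1/10$. For large
$m$ the element $g=g_m$ does not preserve $\sigma$, so it does not fix $\infty$. Since
$\omega_x\le e^{2d(x,x')}\omega_{x'}$, the inclusion \eqref{cross} gives
$$1\le\omega_{x_1}\bigl(u^{-1}(a)\bigr)+e^{1/5}\omega_{x_m}\bigl(u^{-1}(b)\bigr)
\le\frac{1+e^{1/5}}3<1,$$
which is absurd.
\end{proof}

We pass from local to global functions by rescaling, as in Zalcman's lemma \cite{Za}.
A {\em $k$--square} is a closed dyadic square in $\C$ of side $2^{-k}$, and $\osc_X$
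denotes oscillation over $X$.

\begin{lem}\label{local}
Let $\Phi$ be a continuous function on the open unit disk $D$, ruled by a closed
$\Gamma$--invariant family $\K$ of continua. Suppose that for some $p>0$ the sums
$\sum_Q(\osc_Q\Phi)^p$, taken over the $k$--squares in $D$, are bounded independently
of $k$. Then $\Phi$ is constant.
\end{lem}

\begin{proof}
Suppose not. Put $e(Q)=(\osc_Q\Phi)^p$. Let $D_k=\{|y|\le1-2^{-k/2}\}$, and let $E_k$
be the sum of $e(Q)$ over the $k$--squares in $D_k$. The $E_k$ are bounded, and
positive for large $k$. Maximizing $2^{-k/2}E_k$ over tails of the sequence, we find
arbitrarily large $k$ with $E_{k+j}\le2^{j/2}E_k$ for all $j\ge1$. For such a $k$ and a
$k$--square $Q\subset D_k$, put
$$G(Q)=\sum_{j\ge1}2^{-3j/4}\sum_{Q'}\frac{e(Q')}{(1+2^k\operatorname{dist}(Q,Q'))^3},$$
where $Q'$ runs over the $(k+j)$--squares in $D_{k+j}$. Then $\sum_QG(Q)\le CE_k$, so
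some $Q$ has $e(Q)>0$ and $G(Q)\le Ce(Q)$.

Take a sequence $Q_n$ of these squares with $k\to\infty$. Let $A_n$ be the composition
of a dilation and a translation taking $[0,1]^2$ to $Q_n$, and put
$$u_n=\frac{\Phi\circ A_n-\Phi(A_n0)}{\osc_{Q_n}\Phi}.$$
Since $D_{k+1}$ contains the $c2^{-k/2}$--neighborhood of $D_k$, the domains of the
$u_n$ exhaust $\C$. Moreover, for each $\rho$, all large $n$ and all $j\ge1$,
\begin{equation}\label{heavy}
\sum_Q(\osc_Qu_n)^p\le C(\rho)\,2^{3j/4},
\end{equation}
the sum being over the $j$--squares in $\{|y|\le\rho\}$.

By cocompactness we may pass to a subsequence and write $A_n=g_nh_n$, with
$g_n\in\Gamma$ and $h_n\to h$ in $\mathrm{PSL}_2(\C)$. Then $u_n$ is ruled by
$\K_n=h_n^{-1}\K$. Put $\K'=h^{-1}\K$. Every Hausdorff limit of members of the $\K_n$
lies in $\K'$. Conversely, each $K\in\K'$ is the limit of the continua
$h_n^{-1}hK\in\K_n$.

We claim that the $u_n$ are equicontinuous at every $y\in\C$. Otherwise, along a
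subsequence, there are $y_n,y_n'\to y$ with $|u_n(y_n)-u_n(y_n')|\ge\eta>0$. Sliding
these points along the interval between them, we may assume that $u_n$ is not locally
constant at either. By (R2) there are $K_n,K_n'\in\K_n$ in the closed unit disk about
$y$, joining $y_n$ and $y_n'$ respectively to its boundary. Pass to limits
$K,K'\in\K'$. Both contain $y$, so the continua $h_n^{-1}hK$ and $h_n^{-1}hK'$
intersect. By (R1), $u_n$ takes a single value $c_n$ on their union.

The continuum $K$ meets at least $2^{j-1}$ of the $j$--squares. By \eqref{heavy}, only
$O(2^{3j/4})$ of the $j$--squares near $K$ have $\osc u_n>\eta/10$. Fix $j$ large. Then
for each large $n$, some $j$--square meeting $K$ is the center of a $3\times3$ block on
which $\osc u_n\le3\eta/10$. For large $n$ this block meets both $K_n$ and
$h_n^{-1}hK$. Therefore $|u_n(y_n)-c_n|\le3\eta/10$. The same holds for $y_n'$, and this
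contradiction proves the claim.

A subsequence of the $u_n$ therefore converges locally uniformly to a continuous
function $u$ on $\C$, with oscillation $1$ on $[0,1]^2$. It satisfies (R1) for $\K'$,
because members of $\K'$ are limits of members of $\K_n$. If $u$ is not locally
constant at $y$, there are $y_n\to y$ at which $u_n$ is not locally constant, and a
limit of the continua given by (R2) for $u_n$ verifies (R2) for $u$. This contradicts
Lemma~\ref{global} for the group $h^{-1}\Gamma h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Suppose $S(T)/T^\theta$ is unbounded for some $\theta>0$. Choosing $T_n\in[1,n]$ at
which this ratio is at least half its supremum on $[1,n]$, we get $T_n\to\infty$ such
that, for large $n$,
\begin{equation}\label{record}
S(T_n)\ge T_n^\theta,\qquad
S(T)\le2(T/T_n)^\theta S(T_n)\quad(1\le T\le T_n).
\end{equation}
We will construct a function contradicting Lemma~\ref{local}. We pass to subsequences
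freely, and often suppress the index $n$.

\smallskip
{\em Step 1: the strands.} Take $S(T_n)$ disjoint half--planes $U_j$ in one leaf which
$T_n$--straddle a unit ball, and let $\gamma_j\subset U_j$ be the corresponding
segments. Translating by $\Gamma$, we put the ball within bounded distance of $o$.
Discard the $U_j$ which have a point of depth at most $\frac14\log S(T_n)$. By
Lemma~\ref{few} there are $O(S(T_n)^{1/2})$ of these. The depths of the remaining $U_j$
tend uniformly to infinity. Hence the two endpoints of each $\pi\gamma_j$ are at
distance at least $c$.

Put $R_n=2\log T_n$. By (a), a segment of length at most $T_n$ which stays at depth at
least $R_n$ has projection of length $O(1/T_n)$. So any segment of length at most $T_n$
which avoids $o$ either has projection of length $O(1/T_n)$, or can be {\em trimmed}:
that is, shortened so that both endpoints have depth at most $R_n$, while their
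projections move by $O(1/T_n)$. Trim every $\gamma_j$.

By the pigeonhole principle, a definite fraction of the paths $\pi\gamma_j$ start well
inside one fixed small circle and end well outside it. Approximate this circle by a
fixed polygon with short edges, whose vertices lie on none of the countably many paths
$\pi\gamma_j$. Each path in our fraction has odd intersection number with some edge.
Applying the pigeonhole principle again, we find a small open disk $D$ and points
$y_0,y_1\in D$, independent of $n$, and $N=N_n\ge cS(T_n)$ indices $j$ such that:
\begin{itemize}
\item the endpoints of $\pi\gamma_j$ lie outside $10D$;
\item $\pi\gamma_j$ has odd intersection number with an arc in $D$ from $y_0$ to $y_1$.
\end{itemize}
Keep only these indices, and call the $\gamma_j$ {\em strands}. Note that
$R_n=O(\log N)$, by \eqref{record}. We identify $D$ with the unit disk by a M\"obius
transformation.

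\smallskip
{\em Step 2: the strands do not concentrate.} Let $\mu_n(X)$ be the fraction of
strands whose projection meets $X$, and let $r_0$ be the radius of $D$. Consider
$B=B(y,r)$ with $y\in\overline D$ and $r\le r_0$. For $n$ large in terms of $r$, and
every $\ell>0$, we claim:
\begin{equation}\label{annulus}
\begin{gathered}
\text{at most $C\ell^\theta N$ strands have a subsegment of length $\le\ell T_n$}\\
\text{whose projection joins $\partial B$ to $\partial(2B)$.}
\end{gathered}
\end{equation}
This is trivial if $\ell\ge1$. If $\ell T_n<1$ there are no such strands, by (a).
Otherwise (c) shows that their half--planes all $\ell T_n$--straddle one ball of
radius $C$. So there are at most $CS(\ell T_n)$ of them, and \eqref{record} gives the
claim.

A strand whose projection meets $B(y,2^{-m}r_0)$ crosses the $m$ annuli between the
radii $2^{-k}r_0$ and $2^{1-k}r_0$, $1\le k\le m$, along nonoverlapping subsegments. At
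least half of these have length at most $2T_n/m$. Summing \eqref{annulus} over the
annuli gives
\begin{equation}\label{modulus}
\limsup_{n\to\infty}\ \sup_{y\in\overline D}\ \mu_n\bigl(B(y,2^{-m}r_0)\bigr)
\le Cm^{-\theta}.
\end{equation}

Next let $L_n(B)$ be the total length of the parts of strands projecting into $2B$,
divided by $NT_n$. Suppose $\mu=\mu_n(B)>0$. At least half of the strands whose
projection meets $B$ have length at most $2L_n(B)T_n/\mu$ over $2B$. So
\eqref{annulus} gives $\mu\le C(L_n(B)/\mu)^\theta$, that is,
\begin{equation}\label{energy}
\mu_n(B)^p\le CL_n(B),\qquad p=1+1/\theta.
\end{equation}

\smallskip
{\em Step 3: the function.} For $y\in D-\pi\gamma_j$, let $w_j(y)\in\{0,1\}$ be the
mod $2$ intersection number of $\pi\gamma_j$ with any path in $D$ from $y_0$ to $y$.
Set $w_j=0$ on $\pi\gamma_j$, and put
$$\Phi_n=\frac1N\sum_jw_j.$$
Then $\Phi_n(y_0)=0$ and $\Phi_n(y_1)=1$, and $\osc_X\Phi_n\le\mu_n(X)$ for connected
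$X\subset D$. By \eqref{modulus} and the usual diagonal argument, a subsequence of the
$\Phi_n$ converges uniformly to a nonconstant, uniformly continuous function
$\Phi:D\to[0,1]$.

For large $k$, enclose each $k$--square of $D$ in a disk $B$ of radius $C2^{-k}$
centered in the square. The disks $2B$ have bounded overlap, so the sum of their
$L_n(B)$ is at most $C$. By \eqref{energy}, $\Phi$ satisfies the summability hypothesis
of Lemma~\ref{local}.

\smallskip
{\em Step 4: strands rarely cross their translates.} Fix $g\in\Gamma$ and a closed disk
$D'\subset D$. For each $k$ in any set of indices, choose a subsegment $\beta_k$ of
$g\gamma_k$ with $\pi\beta_k\subset D'$. We claim that, uniformly in these choices,
\begin{equation}\label{noncross}
\sum_k\osc_{\pi\beta_k}\Phi=o(N).
\end{equation}

First shorten $\beta_k$ so that the oscillation is attained at its endpoints. Then trim
it, or discard it if its projection has length $O(1/T_n)$. Let $p_k,q_k$ be the
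projections of the new endpoints. Since $\Phi$ is uniformly continuous and
$\Phi_n\to\Phi$ uniformly, the sum in \eqref{noncross} is at most
$$o(N)+\frac1N\#\{(j,k):w_j(p_k)\ne w_j(q_k)\}.$$
We must show that there are $o(N^2)$ such pairs.

Extend $\gamma_j$ to a proper line $l_j$ in $U_j$, possibly with self--intersections, by
attaching at each end a ray from Lemma~\ref{escape}. Also close $\gamma_j$ up to a loop
$c_j$, by joining both of its endpoints to $o$ with geodesics of $\H^3$. In the same way
use $\beta_k$ to form a line $l_k'\subset gU_k$ and a loop $c_k'$. The projections of all
the attached rays have length tending uniformly to $0$. In particular, the rays of $l_j$
project outside $D$.

Call $(j,k)$ {\em exceptional} if one of the following holds:
\begin{enumerate}
\item[(i)] $c_k'$ meets $U_j$;
\item[(ii)] $c_j$ meets $gU_k$;
\item[(iii)] $\pi\gamma_j$ meets the projection of one of the two closed rays of $l_k'$.
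\end{enumerate}
Each of our loops consists of a segment and two geodesics of $\H^3$ of length at most
$R_n$. So by Lemma~\ref{few}, (i) or (ii) holds for $O(NR_n)=O(N\log N)$ pairs. By
\eqref{modulus}, (iii) holds for $o(N^2)$ pairs.

Suppose $(j,k)$ is not exceptional. The line $l_j$ bounds a locally finite mod $2$ chain
in the properly embedded half--plane $U_j$, and $c_k'$ misses $U_j$. So the mod $2$
linking number of $c_k'$ and $l_j$ is zero. Likewise that of $c_j$ and $l_k'$ is zero.

The segments $\gamma_j$ and $\beta_k$ are disjoint. Perturb them slightly so that their
projections are transverse. The cone on $\beta_k$ from $o$ has boundary $c_k'$ and misses
the rays of $l_j$. It meets $\gamma_j$ once for each crossing of the projections at which
$\gamma_j$ is nearer to $o$ than $\beta_k$. So the number of these crossings is even.
Since (iii) fails, the cone on $\gamma_j$ misses the rays of $l_k'$, and in the same way
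the number of crossings at which $\beta_k$ is nearer to $o$ is even. Thus $\pi\gamma_j$
and $\pi\beta_k$ have even intersection number, and $w_j(p_k)=w_j(q_k)$. This proves
\eqref{noncross}.

\smallskip
{\em Step 5: $\Phi$ is ruled.} Let $\K$ be the family of all continua $K$ such that $\Phi$
is constant on $gK$ whenever $g\in\Gamma$ and $gK\subset D$. It is $\Gamma$--invariant,
it is closed because $D$ is open, and (R1) holds by definition.

For (R2), suppose $\Phi$ is not locally constant at $y$, and let $V$ be an open
neighborhood of $y$ with $\overline V\subset D$. Take a small disk $B\subset V$ about $y$.
Since $\osc_B\Phi>0$, there is $\eta>0$ such that $\mu_n(B)\ge\eta$ for large $n$. Each of
these $\eta N$ or more strands has a subsegment $\alpha_j$ whose projection lies in
$\overline V$ and joins $B$ to $\partial V$.

Enumerate as $(g_m,D_m')$ the pairs consisting of an element of $\Gamma$ and a member of
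a fixed sequence of closed disks exhausting $D$. Let $\epsilon_m(j)$ be the oscillation of
$\Phi$ on $\pi(g_m\alpha_j)$ if this projection is defined and lies in $D_m'$, and $0$
otherwise. By \eqref{noncross}, the average over $j$ of $\sum_m2^{-m}\epsilon_m(j)$ tends
to $0$ as $n\to\infty$. So we can choose $j=j(n)$ such that $\epsilon_m(j(n))\to0$ for
every $m$.

Let $K_B$ be a Hausdorff limit of the $\pi\alpha_{j(n)}$. Since the depth of
$\alpha_{j(n)}$ tends to infinity, $\pi(g\alpha_{j(n)})\to gK_B$ for every $g\in\Gamma$.
If $gK_B\subset D$, then it lies in the interior of one of the exhausting disks, and so
$\Phi$ is constant on it. Thus $K_B\in\K$. It lies in $\overline V$ and joins $B$ to
$\partial V$. Shrinking $B$ to $y$ and taking a further limit gives (R2).

Lemma~\ref{local} now says that $\Phi$ is constant. This contradicts Step 3.
\end{proof}

\begin{rmk}
The bound $S(T)=O(T^2)$ uses only the geometry of a single leaf. It already gives
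Theorem~\ref{main} for large $\theta$, and hence Hausdorff dimension zero. The passage
to all $\theta>0$, and with it to capacity zero, uses two further facts: distinct
translates of a leaf are disjoint (Step 4), and $\Gamma$ is discrete and cocompact
(Lemmas~\ref{global} and~\ref{local}).
\end{rmk}

\begin{rmk}
We never used that the leaves fill $\H^3$. The proofs apply to any $\Gamma$--invariant
family of pairwise disjoint planes, with invariant hyperbolic metrics, whose inclusions
are uniformly Lipschitz and satisfy \eqref{area}. As observed in \cite{Cal01}, these
properties hold for the lifted leaves of an essential lamination of $M$, by \cite{GO}
and \cite{Can}. So Theorems~\ref{main} and~\ref{count} hold for essential laminations.
\end{rmk}

\begin{rmk}\label{short}
The statement one wants is a positive answer to Question~\ref{question}, and the natural
guess is that $S(T)$ is bounded. Our argument does not exclude growth slower than every
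power of $T$. It uses power growth twice: to make the limit $\Phi$ continuous with
summable oscillations in Steps 2 and 3, and to absorb the error $O(N\log T_n)$ in Step 4.
For slower growth, most of the strands could converge to a single curve, across which
$\Phi$ would jump. Note also that convergence of all rays need not by itself imply
continuous extension; for pairs of hyperbolic groups it does not \cite{HMS}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Be} A. Beurling, {\em Ensembles exceptionnels}, Acta Math. {\bf 72} (1940),
1--13.

\bibitem{Bo} F. Bonahon, {\em Bouts des vari\'et\'es hyperboliques de dimension $3$},
Ann. of Math. {\bf 124} (1986), 71--158.

\bibitem{Bu} E. Buckminster, {\em Cannon--Thurston maps for Anosov foliations},
arXiv:2604.21201.

\bibitem{Cal01} D. Calegari, {\em Almost continuous extension for taut foliations},
Math. Res. Lett. {\bf 8} (2001), 637--640.

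\bibitem{Cal03} D. Calegari, {\em Problems in foliations and laminations of
$3$--manifolds}, Proc. Sympos. Pure Math. {\bf 71} (2003), 297--335.

\bibitem{CL} D. Calegari and I. Loukidou, {\em CaTherine wheels}, arXiv:2604.24619.

\bibitem{Can} A. Candel, {\em Uniformization of surface laminations}, Ann. Sci. \'Ecole
Norm. Sup. {\bf 26} (1993), 489--516.

\bibitem{CT} J. Cannon and W. Thurston, {\em Group invariant Peano curves}, Geom. Topol.
{\bf 11} (2007), 1315--1355.

\bibitem{F09} S. Fenley, {\em Geometry of foliations and flows I: Almost transverse
pseudo--Anosov flows and asymptotic behavior of foliations}, J. Differential Geom.
{\bf 81} (2009), 1--89.

\bibitem{F12} S. Fenley, {\em Ideal boundaries of pseudo--Anosov flows and uniform
convergence groups, with connections and applications to large scale geometry}, Geom.
Topol. {\bf 16} (2012), 1--110.

\bibitem{F22} S. Fenley, {\em Non $\R$--covered Anosov flows in hyperbolic
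$3$--manifolds are quasigeodesic}, arXiv:2210.09238.

\bibitem{FLT} S. Fenley, M. Landry and S. Taylor, {\em Simultaneous universal circles
and continuous extension}, arXiv:2607.05703.

\bibitem{GO} D. Gabai and U. Oertel, {\em Essential laminations in $3$--manifolds},
Ann. of Math. {\bf 130} (1989), 41--73.

\bibitem{HMS} R. Halder, M. Mj and P. Sardar, {\em Landing rays and ray
Cannon--Thurston maps}, arXiv:2503.17815.

\bibitem{Mi} M. Mitra, {\em Cannon--Thurston maps for trees of hyperbolic metric
spaces}, J. Differential Geom. {\bf 48} (1998), 135--164.

\bibitem{No} S. Novikov, {\em Topology of foliations}, Trans. Moscow Math. Soc.
{\bf 14} (1965), 268--304.

\bibitem{Za} L. Zalcman, {\em A heuristic principle in complex function theory}, Amer.
Math. Monthly {\bf 82} (1975), 813--817.

\end{thebibliography}

\end{document}
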